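# Distributed knowledge and time in asynchronous systems: a decidability dichotomy for coalitional epistemic logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the effect of coalitional distributed knowledge on the decidability of linear-time logics of knowledge over asynchronous systems. Under perfect recall, the effect depends on a 3-colourability condition on the coalitions named in the language. If the condition fails, validity is $\Pi^1_1$-complete, so no recursive axiomatization exists. This happens already with two agents and no common knowledge. If the condition holds, an elimination procedure reduces validity to the fragment without distributed knowledge. In particular, the logic with distributed knowledge for all coalitions of more than $f\ge1$ out of $n$ agents is decidable exactly when $n\le 3f$. For agents who do not learn, a single distributed knowledge operator makes validity $\Pi^1_1$-complete.

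**Keywords:** temporal-epistemic logic, distributed knowledge, perfect recall, asynchrony, decidability

## 1 Introduction

Epistemic logic is applied to distributed systems mainly in order to describe how knowledge changes while a system runs [5]. Typically the agents have no common clock, and each remembers what it has observed. What a coalition could find out by pooling these observations is its *distributed knowledge*. We ask when reasoning about that knowledge can be automated.

### 1.1 Logics of knowledge and time and their decision problems

Ajspur, Goranko and Shkatov [1] gave an exponential-time tableau for the static logic **CMAEL(CD)**, which has common and distributed knowledge operators $\mathbf C_A$ and $\mathbf D_A$ for every coalition $A$. They listed temporal extensions first among the directions for further work. Goranko and Shkatov [7] treated the linear-time extension in which knowledge and time do not interact.

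The standard interactions are *perfect recall* and its dual, *no learning*. Halpern and Vardi [9, 10] classified the resulting logics of individual and common knowledge. With individual knowledge only, the logic of asynchronous perfect recall is decidable and has a complete axiomatization [8]. Their classification does not cover distributed knowledge.

In a synchronous system, a coalition of agents with perfect recall behaves as one more agent with perfect recall. In an asynchronous system it does not. If $a$ and $b$ each observe an event, their pooled memories need not reveal which event came first.

We settle what this means for the decision problem. Call a set of agents *independent* if it includes no coalition that has a distributed knowledge operator, and contains no agent mentioned by an individual or common knowledge operator. Call a choice of operators *tripartite* if there is an independent set $L$ such that, for each operator $\mathbf D_A$ with $|A|\ge2$, the set $A\setminus L$ is a union of two independent sets. We prove the following.

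- If the choice is not tripartite, validity under perfect recall is $\Pi^1_1$-complete (Theorem 2). The two operators $\mathbf K_a$ and $\mathbf D_{\{a,b\}}$ suffice.
- If it is tripartite, validity under perfect recall reduces to validity in the fragment without distributed knowledge (Theorem 1). Thus a language without common knowledge is decidable if and only if it is tripartite.
- Any one operator $\mathbf D_A$ with $|A|\ge2$ makes validity under no learning $\Pi^1_1$-complete (Theorem 4). The same holds for validity at initial points under perfect recall (Theorem 3).

These results cover all six asynchronous classes of Halpern and Vardi in which knowledge and time interact.

### 1.2 Related work and comparison

The closest results are those of [7–10]. The undecidability proofs of Halpern and Vardi need either common knowledge, or no learning together with a unique initial state. Ours need neither. To the best of our knowledge, validity for distributed knowledge in these six classes has not been classified before. Balbiani, van Ditmarsch and Lerouvillois [4] recently gave an infinitary axiomatization for a different logic of asynchronous distributed knowledge, which has information-sharing actions in place of temporal operators.

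That independent processes span a grid is a familiar source of undecidability in logics of concurrency [2, 12]. A related phenomenon makes decentralized observation of a given regular language undecidable [14]. In the logics of concurrency, the commutation of independent steps is built into the semantics. Here the set of runs is arbitrary, and the language may have no way of saying which agent has moved. We recover the grid by a counting argument.

We use the recurring tiling problem of Harel [11]. On the positive side we adapt the unravelling for distributed knowledge from [6, 1] and the elimination method of Pratt [13].

### 1.3 Structure of the paper

Section 2 defines the logics. Section 3 treats the tripartite case. Section 4 develops the tools for the lower bounds, which are proved in Section 5 for perfect recall and in Section 6 for no learning. Section 7 draws the consequences for particular languages.

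## 2 Syntax and semantics

### 2.1 Syntax

Let $\Sigma$ be a finite set of agents. A *coalition* is a non-empty subset of $\Sigma$. A *signature* is a pair $(\mathcal D,\mathcal C)$ of families of coalitions, where every member of $\mathcal D$ has at least two agents. Its formulae are

$$\varphi ::= p\mid\neg\varphi\mid\varphi\wedge\varphi\mid \mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi\mid\mathbf D_A\varphi\mid\mathbf C_E\varphi\qquad(A\in\mathcal D,\ E\in\mathcal C),$$

where $p$ ranges over a countably infinite set of atoms. Individual knowledge $\mathbf K_a$ is $\mathbf C_{\{a\}}$. The signature is *without common knowledge* if $\mathcal C$ consists of singletons.

We use the usual abbreviations $\Diamond$ (eventually) and $\Box$ (always), and write $\widehat{\mathbf D}_A$ for $\neg\mathbf D_A\neg$.

### 2.2 Interpreted systems

**Definition 1.** A *system* consists of a non-empty set $R$ of *runs* and, for every *point* $z=(r,n)\in R\times\mathbb N$, a set of atoms true at $z$ and a *local state* $\ell_a(z)$ for each agent $a$. Points $(r,0)$ are *initial*.

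Put $z\sim_a z'$ if $\ell_a(z)=\ell_a(z')$. Let $\sim_A$ be the intersection of the relations $\sim_a$ for $a\in A$, and let $\approx_A$ be the transitive closure of their union.

The operators $\mathbf D_A$ and $\mathbf C_E$ are the boxes of $\sim_A$ and $\approx_E$. The operators $\mathsf X$ (next) and $\mathsf U$ (non-strict until) are evaluated along the run. A formula is *valid* in a class of systems if it holds at all points of all systems in the class. It is *satisfiable* in the class if its negation is not valid.

**Definition 2.** The *history* of $a$ at $(r,n)$ is the sequence $\ell_a(r,0),\dots,\ell_a(r,n)$ with consecutive repetitions deleted. The *future* of $a$ at $(r,n)$ is obtained in the same way from $\ell_a(r,n),\ell_a(r,n+1),\dots$

- Agent $a$ has *perfect recall* (pr) if its histories at any two $\sim_a$-related points coincide.
- Agent $a$ *does not learn* (nl) if its futures at any two $\sim_a$-related points coincide.
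- The system has a *unique initial state* (uis) if all initial points are $\sim_\Sigma$-related.

We write $\mathcal K^{pr}$, $\mathcal K^{pr,uis}$, and so on, for the classes in which the indicated conditions hold for all agents. These are the definitions of [8], except that we name runs directly instead of distinguishing them by a state of the environment. Synchrony is never assumed.

**Lemma 1.** *In every class defined by some of pr, nl and uis, validity is in $\Pi^1_1$. So is validity at initial points.*

*Proof.* Let $\theta$ hold at $(r,n)$. Choose a countable set of runs that contains $r$ and is closed under adding witnesses. That is, whenever a subformula $\mathbf D_A\varphi$ or $\mathbf C_E\varphi$ of $\theta$ fails at a point of a chosen run, the runs of one refuting point or chain are chosen too. Restriction to these runs preserves the truth values of the subformulae of $\theta$, as well as pr, nl and uis.

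So we may take runs and local states to be natural numbers. Satisfiability then asserts the existence of functions $\ell_a$, and of a labelling of points by subformulae, that obey arithmetical conditions. ∎

### 2.3 Tripartite signatures

**Definition 3.** An agent is *visible* if it belongs to a member of $\mathcal C$. A set of agents is *independent* if it contains no visible agent and includes no member of $\mathcal D$. The signature is *tripartite* if there is an independent set $L$ such that, for every $A\in\mathcal D$, the set $A\setminus L$ is a union of two independent sets.

Subsets of independent sets are independent, so the two sets may be taken disjoint. In a tripartite signature, no member of $\mathcal D$ contains a visible agent.

*Example 1.* A signature providing both $\mathbf K_a$ and $\mathbf D_{\{a,b\}}$ is not tripartite. If $\mathcal C=\emptyset$ and $\Sigma\in\mathcal D$, the signature is tripartite exactly when the agents can be given three colours so that no member of $\mathcal D$ is monochromatic.

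## 3 Decision procedure for tripartite signatures

Throughout this section the signature is tripartite. Let $\mathcal K^{vis}$ be the class of systems in which the visible agents have perfect recall, with no condition on the other agents.

### 3.1 Basic ideas

Perfect recall constrains a witness for $\widehat{\mathbf D}_A\varphi$, because the witnessing run must reproduce the history of every agent in $A$. Without a clock, however, these histories can be replayed at different speeds.

Write $A\setminus L=S_A\cup T_A$, with $S_A$ and $T_A$ disjoint and independent. We replay the histories of $T_A$ first and those of $S_A$ afterwards. The agents in $L$ are given histories of a single step, which they take at the last moment. No operator of the language can see the points of such a replay. This reduces $\mathcal K^{pr}$ to $\mathcal K^{vis}$, where an elimination procedure applies.

### 3.2 Equivalence of $\mathcal K^{vis}$ and $\mathcal K^{pr}$

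**Lemma 2.** *Every formula satisfiable in $\mathcal K^{vis}$ is satisfiable in $\mathcal K^{pr,uis}$.*

*Proof.* Let $\theta$ hold at a point $z_0$ of $\mathcal I\in\mathcal K^{vis}$. Call an agent a *mover* if it is neither visible nor in $L$. Every member of $\mathcal D$ contains a mover, and the sets $S_A,T_A$ consist of movers.

**The tree.** We build a tree with edges labelled by coalitions. Each node $u$ carries a point $z_u=(r_u,n_u)$ of $\mathcal I$ and a *date* $t_u\ge1$. For $t\ge t_u$ put

$$h(u,t)=(r_u,\ n_u+t-t_u).$$

The root carries $z_0$ and date 1. A node $u$ has the following children:

- for every $t\ge t_u$, $A\in\mathcal D$ and $y\sim_A h(u,t)$, a child carrying $y$ and date $t$, along an edge labelled $A$;
- for every visible $c$ and $y\sim_c z_u$, a child carrying $y$ and date $t_u$, along an edge labelled $\{c\}$.

The date of an edge is the date of its lower end. An edge between $u$ and $w$ with label $A$ and date $t$ satisfies

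$$h(u,t)\sim_A h(w,t).\tag{1}$$

**Live points.** The pairs $(u,t)$ with $t\ge t_u$ are the *live* points. Let $\kappa_a(u)$ be the highest node reached from $u$ by going up edges whose labels contain $a$. The local state $s_a(u,t)$ is defined as follows.

- If $a\in L$, it is $\kappa_a(u)$.
- If $a$ is visible, it is the pair $(\kappa_a(u),\ell_a(h(u,t)))$.
- If $a$ is a mover, it is a word of length $t$ whose letters are nodes. If $u$ has a parent $u'$ and the label of their edge contains $a$, put $s_a(u,t_u)=s_a(u',t_u)$. Otherwise put $s_a(u,t_u)=u^{t_u}$. In both cases put $s_a(u,t+1)=s_a(u,t)\,u$.

By induction on the depth of $u$, we have:

> (2) For a mover $a$, the last letter of $s_a(u,t)$ is the highest node reached from $u$ by going up edges of date $t$ whose labels contain $a$. That node has date at most $t$.

**The system.** The new system $\mathcal J$ has one run for each node $u$. It consists of a finite *preamble* followed by $(u,t_u),(u,t_u+1),\dots$ If the edge above $u$ has a label $A\in\mathcal D$, let $S=S_A$ and $T=T_A$. Otherwise let $S=T=\emptyset$.

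The preamble starts with every agent in the state $\epsilon$, the empty word. In the next $t_u$ steps, each $a\in T$ runs through the prefixes of $s_a(u,t_u)$ of lengths $1,\dots,t_u$. In the following $t_u-1$ steps, each remaining mover $a$ runs through the prefixes of $s_a(u,t_u)$ of lengths $1,\dots,t_u-1$. No other state changes during the preamble.

A live point gets the atoms of its image under $h$. Preamble points get none.

Clearly $\mathcal J$ has a unique initial state. It also has perfect recall. The history of a mover is the list of prefixes of its state. The history of an agent in $L$ is $\epsilon$, followed by its present state if that is different.

For a visible agent $c$, the history at $(u,t)$ is $\epsilon$ followed by a final segment of its history at $h(u,t)$, with each entry tagged by $\kappa_c(u)$. The segment starts at $\ell_c(z_u)$, which equals $\ell_c(z_{\kappa_c(u)})$. By perfect recall in $\mathcal I$, the history at $h(u,t)$ is determined by its last entry and has no repeated entries. Hence $s_c(u,t)$ determines the history in $\mathcal J$.

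**Preambles cannot be seen from live points.** A visible agent is in state $\epsilon$ exactly at preamble points, so its relation never connects a preamble point to a live one.

Suppose that a point $z$ in the preamble of $u$ is $\sim_B$-related to a live point, where $B\in\mathcal D$. Then $z$ is not initial. At $z$, the agents in $L$ are in state $\epsilon$, and the movers outside $S\cup T$ are in states $u^j$ with $j<t_u$. By (2), none of these states occurs at a live point. Hence $B\subseteq S\cup T$.

Since $S$ and $T$ are independent, $B$ meets both. At $z$, the words of $S$-agents and $T$-agents have different lengths. At a live point, all movers have words of the same length. This is a contradiction.

**The map $h$ preserves the relations.** For $\sim_c$ with $c$ visible, this is immediate. Let $(u,t)\sim_B(w,t')$ with $B\in\mathcal D$. As $B$ contains a mover, $t=t'$, and by (2) all edges on the path between $u$ and $w$ have date $t$. By (2) and the definition of $\kappa$, their labels contain every agent of $B$. Now (1) gives $h(u,t)\sim_B h(w,t)$.

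**The relations lift along $h$.** If $y\sim_B h(u,t)$ with $B\in\mathcal D$, the corresponding child $w$ satisfies $(w,t)\sim_B(u,t)$ and $h(w,t)=y$.

If $(r,n)\sim_c h(u,t)$ with $c$ visible, perfect recall gives $m\le n$ with $(r,m)\sim_c z_u$. Let $w$ be the corresponding child. Then $(w,t_w+n-m)$ is $\sim_c$-related to $(u,t)$ and is mapped to $(r,n)$.

Finally, $h$ commutes with the passage of time. By induction on formulae, every live point satisfies the same formulae as its image. So $\theta$ holds at the first live point of the root. ∎

### 3.3 The elimination procedure

Fix a formula $\theta$. Let $\Phi_j$ be the set of its subformulae in which the operators $\mathbf C_E$ are nested to depth at most $j$. A *$j$-type* is a subset of $\Phi_j$. It is *realized* at a point if it is exactly the set of members of $\Phi_j$ true there. Let $\mathcal T_j$ be the set of $j$-types realized in $\mathcal K^{vis}$. We compute $\mathcal T_0,\mathcal T_1,\dots$ in turn.

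Let $\varphi^\circ$ result from $\varphi$ by replacing each maximal subformula $\mathbf D_A\psi$ by a fresh atom reserved for that subformula. For a $j$-type $\Delta$ and a set $\mathcal T$ of $j$-types, put

$$\Delta^\circ=\bigwedge_{\varphi\in\Delta}\varphi^\circ\wedge\bigwedge_{\varphi\in\Phi_j\setminus\Delta}\neg\varphi^\circ,\qquad
G_j[\mathcal T]=\Box\Big(\bigvee_{\Delta\in\mathcal T}\Delta^\circ\ \wedge\bigwedge_{E\in\mathcal C}\mathbf C_E\,G_{j-1}\Big),$$

where $G_{-1}=\top$ and $G_i=G_i[\mathcal T_i]$. These are formulae of the signature $(\emptyset,\mathcal C)$.

Start with the set $\mathcal T$ of all $j$-types, and apply the following rules for as long as possible.

**(E1)** Remove $\Delta$ if $\Delta^\circ\wedge G_j[\mathcal T]$ is not satisfiable in $\mathcal K^{pr}$.

**(E2)** Remove $\Delta$ if it contains some $\mathbf D_A\varphi$ but not $\varphi$.

**(E3)** Remove $\Delta$ if some $\mathbf D_A\varphi\in\Phi_j\setminus\Delta$ has no *witness*. A witness is a type $\Delta'\in\mathcal T$ that omits $\varphi$ and agrees with $\Delta$ on all $\mathbf D_B\psi\in\Phi_j$ with $B\subseteq A$.

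**Lemma 3.** *The procedure ends with $\mathcal T=\mathcal T_j$.*

*Proof.* As long as $\mathcal T\supseteq\mathcal T_j$, no realized type is removed. For (E2) and (E3) this follows from the semantics of $\mathbf D_A$. For (E1), take a system realizing $\Delta$ and interpret each fresh atom as the formula it replaces. Then give every non-visible agent the local state $z$ at each point $z$. The resulting system is in $\mathcal K^{pr}$ and satisfies $\Delta^\circ\wedge G_j[\mathcal T]$.

For the converse, let $\mathcal T'_j$ be the final set, and let $\mathcal T'_i=\mathcal T_i$ for $i<j$. No rule applies to any of these sets. For each $i\le j$ and $\Delta\in\mathcal T'_i$, choose a system $\mathcal I_{i,\Delta}\in\mathcal K^{pr}$ with a *root* point satisfying $\Delta^\circ\wedge G_i[\mathcal T'_i]$.

In that system, let $Z_i$ consist of the root and the later points of its run. For $0<m\le i$, let $Z_{m-1}$ consist of the points that are $\approx_E$-related to a point of $Z_m$ for some $E\in\mathcal C$, together with all later points of their runs. The formula $G_m[\mathcal T'_m]$ holds throughout $Z_m$.

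The *grade* of $z$ is the largest $m$ with $z\in Z_m$, if there is one. A point $z$ of grade $m$ has the *declared type*

$$\Delta(z)=\{\varphi\in\Phi_m\mid\varphi^\circ\text{ holds at }z\}\in\mathcal T'_m.$$

Now take $\Delta\in\mathcal T'_j$ and start with a copy of $\mathcal I_{j,\Delta}$. For every point $z$ of grade $m$ and every $\mathbf D_A\varphi\in\Phi_m\setminus\Delta(z)$, choose a witness $\Delta'$. Add a new copy of $\mathcal I_{m,\Delta'}$ and join $z$ to its root by an edge labelled $A$. Repeat this for all new copies. The edges form a forest, and both ends of an edge have the same grade.

Make the union of the copies into a system. A visible agent keeps its local state, tagged by the copy. The local state of any other agent $a$ at $z$ is the connected component of $z$ under the edges whose labels contain $a$. This system is in $\mathcal K^{vis}$. Paths in a forest are unique. Hence, for $A\in\mathcal D$, we have $z\sim_A z'$ exactly when $z$ and $z'$ are joined by a path all of whose labels include $A$.

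We show by induction on $\varphi$ that, for $z$ of grade $m$ and $\varphi\in\Phi_m$, the formula $\varphi$ holds at $z$ if and only if $\varphi\in\Delta(z)$.

- Atoms and Boolean connectives are immediate.
- For $\mathsf X$ and $\mathsf U$, the later points of the run have grade at least $m$, so the hypothesis applies to them.
- For $\mathbf C_E\psi$, the $\approx_E$-class of $z$ is the same as in its copy. Its points have grade at least $m-1$, and $\psi\in\Phi_{m-1}$.
- Suppose $\mathbf D_A\psi\in\Delta(z)$. By the definition of a witness, this formula belongs to $\Delta(z')$ for every $z'\sim_A z$. So does $\psi$, by (E2). If instead $\mathbf D_A\psi\notin\Delta(z)$, the root attached to $z$ for this formula refutes $\psi$.

Thus the root of the first copy realizes $\Delta$. ∎

**Theorem 1.** *Let $(\mathcal D,\mathcal C)$ be tripartite.*

1. *The classes $\mathcal K^{pr}$, $\mathcal K^{pr,uis}$ and $\mathcal K^{vis}$ have the same valid formulae.*
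2. *Validity in these classes is Turing reducible to validity in $\mathcal K^{pr}$ for the signature $(\emptyset,\mathcal C)$.*
3. *If $\mathcal C=\emptyset$, the valid formulae are those valid in all systems, and validity is in EXPTIME.*

*Proof.* Part 1 follows from Lemma 2. Part 2 follows from Lemma 3: if $\theta\in\Phi_j$, then $\theta$ is satisfiable exactly when it belongs to a member of $\mathcal T_j$.

If $\mathcal C=\emptyset$, then $\mathcal K^{vis}$ is the class of all systems and only $j=0$ is needed. Rule (E1) then asks for an infinite sequence of types from $\mathcal T$ that starts at $\Delta$, respects the Boolean and one-step temporal conditions, and fulfils all until-formulae. This is a non-emptiness test for a generalized Büchi automaton with at most $2^{|\theta|}$ states. ∎

## 4 Grids in asynchronous systems

### 4.1 Basic ideas

A *tiling instance* consists of a finite set $\Theta$ of tiles, relations $H,V\subseteq\Theta^2$, and a tile $d_0$. A *solution* is a map $\tau:\mathbb N^2\to\Theta$ such that

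$$(\tau(x,y),\tau(x+1,y))\in H,\qquad(\tau(x,y),\tau(x,y+1))\in V$$

for all $x,y$, and $\tau(0,y)=d_0$ for infinitely many $y$. The existence of a solution is $\Sigma^1_1$-complete [11]. We fix an instance from now on.

Under perfect recall, a $\sim_A$-class can be entered from at most $2^{|A|}-1$ other classes, one for each non-empty set of agents that may have just moved. Under no learning, it can be left in at most that many ways. Our formulae demand that many differently marked neighbours, so all of them must be present. The marks then reveal which agents moved, up to a permutation of $A$.

Fix $A\in\mathcal D$ and an agent $*\in A$. For $S\subseteq A$ let $\chi_S$ be its characteristic vector, read in $\mathbb Z^A$ or in $\mathbb Z_3^A$ as appropriate. Put $e_j=\chi_{\{j\}}$ and $\mathbf 1=\chi_A$.

### 4.2 Rigidity

**Definition 4.** Let $F$ be a partial map from $\mathbb Z^A$ to $\mathbb Z_3^A$, and let $\eta\in\{1,-1\}$. A vector $u$ is *regular* if $F$ is defined at all $u+\eta\chi_S$ and there is a bijection $\pi_u$ of the power set of $A$ with

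$$F(u+\eta\chi_S)=F(u)+\eta\chi_{\pi_u(S)}\qquad(S\subseteq A).$$

It is *rigid* if $u$ and all $u+\eta e_j$, for $j\in A$, are regular.

**Lemma 4.** *Let $u$ be rigid.*

1. *The map $\pi_u$ is induced by a permutation of $A$. In particular $\pi_u(A)=A$, and there is a unique agent $i$ with $\pi_u(\{i\})=\{*\}$. We call $i$ the* direction *of $u$.*
2. *Let $T$ be $\{i\}$ or $A\setminus\{i\}$. If $u'=u+\eta\chi_T$ is rigid, then it too has direction $i$.*

*Proof.* (1) For $j\notin S$, computing $F(u+\eta\chi_{S\cup\{j\}})$ in two ways gives

$$\chi_{\pi_u(S\cup\{j\})}=\chi_{\pi_u(\{j\})}+\chi_{\pi_{u+\eta e_j}(S)}\pmod 3.$$

All three vectors have entries 0 or 1, so $\pi_u(\{j\})\subseteq\pi_u(S\cup\{j\})$. Thus $\pi_u(\{j\})$ has at least $2^{|A|-1}$ supersets in $A$. It is non-empty, because $\pi_u(\emptyset)=\emptyset$. Hence it is a singleton $\{\sigma(j)\}$.

The map $\sigma$ is injective, and $\sigma(S)\subseteq\pi_u(S)$ for all $S$. Since $\pi_u$ is a bijection, $\sum_S|\pi_u(S)|=\sum_S|S|$. So all these inclusions are equalities.

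(2) Computing $F(u+\eta\mathbf 1)$ in two ways gives $\pi_{u'}(A\setminus T)=A\setminus\pi_u(T)$. By part 1, both maps commute with complementation. Hence they agree on $T$ and on $A\setminus T$, one of which is $\{i\}$. ∎

### 4.3 Marks and the grid system

Each reduction uses a finite set of *marks*. Among its components, a mark $\gamma$ has a *residue* $\mathrm{res}(\gamma)\in\mathbb Z_3^A$ and a tile.

Choose atoms $p_1,\dots,p_m$ and a surjection from $\{0,1\}^m$ onto the marks. The mark of a point is the image of the truth values of $\mathbf D_Ap_1,\dots,\mathbf D_Ap_m$. Every point then has exactly one mark, and marks are constant on $\sim_A$-classes. Conversely, any assignment of marks to the $\sim_A$-classes of a system arises from some valuation.

Let $\mathit{mark}_\gamma$ be the Boolean combination of the $\mathbf D_Ap_k$ saying that the mark is $\gamma$. Other properties of marks, such as $\mathit{res}_g$ and $\mathit{tile}_d$, stand for the corresponding disjunctions. Put

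$$\mathit{step}_S=\bigvee_{g\in\mathbb Z_3^A}(\mathit{res}_g\wedge\mathsf X\,\mathit{res}_{g+\chi_S}).$$

**Definition 5.** The runs of the *grid system* $\mathcal G$ are all sequences $r:\mathbb N\to\mathbb Z^\Sigma$ such that:

- all coordinates of $r(n)$ equal $n-4$, for $n=0,1,2$;
- $r(n+1)-r(n)\in\{0,1\}^\Sigma$ for all $n$;
- every coordinate is unbounded.

The local state of $a$ at $(r,n)$ is $r(n)_a$. The *$A$-vector* of $(r,n)$ is the restriction of $r(n)$ to $A$. The *diagonal run* has all coordinates equal to $n-4$ at every time $n$.

An agent in state $k$ has history $-4,\dots,k$ and future $k,k+1,\dots$ So $\mathcal G\in\mathcal K^{pr,nl,uis}$ under every valuation. If all entries of $u\in\mathbb Z^A$ are at least $-2$, then for each $S\subseteq A$ some run has consecutive $A$-vectors $u$ and $u+\chi_S$.

## 5 Undecidability under perfect recall

The language has no past operators, so we let each point report the mark of its predecessor. A report can be trusted only if our constraints hold at that predecessor. We first show that a tiling exists whenever the constraints hold at enough points. We then show that every non-tripartite signature can enforce them there.

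### 5.1 The local constraints

In this section a mark consists of a residue, a tile, a *rank* in $\{0,1,2\}$, and three bits $\mathit{left}$, $\mathit{bottom}$, $\mathit{rec}$. A mark with both $\mathit{left}$ and $\mathit{rec}$ set is allowed only if its tile is $d_0$.

For $\emptyset\ne S\subseteq A$, write $\delta\to_S\gamma$ if $\mathrm{res}(\gamma)=\mathrm{res}(\delta)+\chi_S$ and, in case $\gamma$ has rank 2, the following also hold.

**(M1)** The rank of $\delta$ is at least 1.

**(M2)** If $S=\{*\}$ and $\gamma$ is not $\mathit{left}$, then $\delta$ has rank 2, the tiles of $\delta,\gamma$ form a pair in $H$, and $\delta,\gamma$ agree on $\mathit{bottom}$ and $\mathit{rec}$.

**(M3)** If $S=A\setminus\{*\}$ and $\gamma$ is not $\mathit{bottom}$, then $\delta$ has rank 2, the tiles of $\delta,\gamma$ form a pair in $V$, and $\delta,\gamma$ agree on $\mathit{left}$.

Using further atoms, choose satisfiable and mutually exclusive propositional formulae $\mathit{prev}_\gamma$, one for each mark. Define

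$$\psi_A=\bigwedge_\gamma(\mathit{mark}_\gamma\to\mathsf X\,\mathit{prev}_\gamma)\ \wedge\bigwedge_{\mathrm{rank}(\gamma)\ge1}\ \bigwedge_{\emptyset\ne S\subseteq A}\Big(\mathit{mark}_\gamma\to\widehat{\mathbf D}_A\bigvee_{\delta\to_S\gamma}\mathit{prev}_\delta\Big),$$

$$\mathit{diag}_A=\mathit{left}\wedge\mathit{bottom}\wedge\Box\big(\mathit{rank}_2\wedge\mathit{step}_A\wedge\mathsf X(\neg\mathit{left}\wedge\neg\mathit{bottom})\big)\wedge\Box\Diamond\,\mathit{rec}.$$

Different coalitions $A$ use disjoint sets of atoms.

**Lemma 5.** *If the instance has a solution, there is a valuation on $\mathcal G$ under which, for every $A\in\mathcal D$, the formula $\psi_A$ holds everywhere and $\mathit{diag}_A$ holds at time 4 of the diagonal run.*

*Proof.* Let $\tau$ be a solution. A point with $A$-vector $u$ gets the residue $u\bmod 3$.

If $u=xe_*+y(\mathbf 1-e_*)$ with $x,y\ge0$, it gets rank 2 and tile $\tau(x,y)$. We set $\mathit{left}$ iff $x=0$, $\mathit{bottom}$ iff $y=0$, and $\mathit{rec}$ iff $\tau(0,y)=d_0$.

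Any other point gets an arbitrary tile and has no bit set. Its rank is 1 if all entries of $u$ are at least $-1$, and 0 otherwise.

Let the formulae $\mathit{prev}_\gamma$ report the actual mark of the preceding point. If $u$ has rank at least 1 and $S\neq\emptyset$, some run steps from $u-\chi_S$ to $u$. The marks of these two vectors are related by $\to_S$. So $\psi_A$ holds everywhere. The claim about $\mathit{diag}_A$ is immediate. ∎

### 5.2 Recovering the tiling

Consider a system with perfect recall and a point $(r,n_0)$ satisfying $\mathit{diag}_A$. Let $\ell_a^0,\ell_a^1,\dots$ be the successive states of $a$ along $r$, from time 0, with consecutive repetitions deleted. By perfect recall they are pairwise distinct.

For $u\in\mathbb Z^A$, the *cell* $[u]$ is the set of points at which every $a\in A$ is in state $\ell_a^{u_a}$. It is empty if an index is out of range. A non-empty cell is a $\sim_A$-class, so it has a mark. Perfect recall gives:

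> (3) If $u\ne0$ and $z\in[u]$, then $z$ is not initial, and its predecessor lies in $[u-\chi_S]$ for some $S\subseteq A$.

Let $v_t$ be the vector with $(r,n_0+t)\in[v_t]$. We apply Definition 4 with $\eta=-1$, taking $F(u)$ to be the residue of the non-empty cell $[u]$. Let

$$Q=\{\chi_S,\ e_j+\chi_S\mid S\subseteq A,\ j\in A\}.$$

Call $u$ *secure* if $\psi_A$ holds at all points of all cells $[u-q]$ with $q\in Q$.

**Lemma 6.** *Let $u\ne0$ and let $[u]$ be non-empty, with mark $\gamma$.*

1. *Suppose $\gamma$ has rank at least 1 and $\psi_A$ holds throughout all cells $[u-\chi_S]$. Then $u$ is regular. Moreover, for $S\ne\emptyset$, the mark $\delta$ of $[u-\chi_S]$ satisfies $\delta\to_{\pi_u(S)}\gamma$.*
2. *If $\gamma$ has rank 2 and $u$ is secure, then $u$ is rigid. In particular, all cells $[u-q]$ with $q\in Q$ are non-empty.*

*Proof.* (1) For each non-empty $T\subseteq A$, the formula $\psi_A$ provides a point of $[u]$ satisfying $\mathit{prev}_\delta$ for some $\delta\to_T\gamma$. By (3), its predecessor lies in a cell $[u-\chi_{S(T)}]$. As $\psi_A$ holds there, that cell has mark $\delta$.

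The residues of these marks differ from each other and from that of $\gamma$. So $T\mapsto S(T)$ maps the non-empty subsets of $A$ injectively to themselves, and is a bijection. Its inverse, extended by $\emptyset\mapsto\emptyset$, is the required $\pi_u$.

(2) By part 1, $u$ is regular. So $[u-\mathbf 1]$ is non-empty, and all entries of $u$ are positive. Since $|A|\ge2$, each $u-e_j$ is non-zero. Its cell has rank at least 1 by (M1), so part 1 applies to it. ∎

We also note the following.

> (4) If $v_{t+1}$ is rigid, then $v_{t+1}=v_t+\mathbf 1$.

Indeed, $v_t=v_{t+1}-\chi_S$ for some $S$, and $\mathit{step}_A$ gives $\pi_{v_{t+1}}(S)=A$. By Lemma 4, $S=A$.

Call a vector *mixed* if, for some $x,y\in\mathbb N$, it agrees with $v_x$ in one coordinate and with $v_y$ in all the others.

**Lemma 7.** *If $v_0\ne0$ and all mixed vectors are secure, then the instance has a solution.*

*Proof.* Mixed vectors are coordinatewise at least $v_0$, hence non-zero. By Lemma 6, every mixed vector whose cell is non-empty and has rank 2 is rigid. This applies to all $v_t$. By (4), $v_t=v_0+t\mathbf 1$.

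Let $i$ be the direction of $v_{t+1}$. By (M2), the mixed vector $v_{t+1}-e_i$ has a non-empty cell of rank 2, so it is rigid. Two applications of Lemma 4(2) show that $v_t$ has direction $i$. Thus all $v_t$ have the same direction $i$. Consider the mixed vectors

$$g(x,y)=v_0+xe_i+y(\mathbf 1-e_i).$$

Call $(x,y)$ *good* if:

- the cell $[g(x,y)]$ is non-empty and has rank 2;
- $g(x,y)$ has direction $i$;
- its mark is $\mathit{left}$ iff $x=0$, and $\mathit{bottom}$ iff $y=0$.

We show by induction on $|x-y|$ that all pairs are good. The pairs $(t,t)$ are good by $\mathit{diag}_A$.

Let $x<y$, so that $(x+1,y)$ and $(x,y-1)$ are good. By (M2) at $g(x+1,y)$, the cell $[g(x,y)]$ is non-empty, has rank 2 and is not $\mathit{bottom}$. So $g(x,y)$ is rigid, and it has direction $i$ by Lemma 4(2). By (M3) at $g(x,y)$, its cell agrees with $[g(x,y-1)]$ on $\mathit{left}$. Hence $(x,y)$ is good.

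The case $x>y$ is symmetric. It uses (M3) at $g(x,y+1)$ and then (M2) at $g(x,y)$.

Let $\tau(x,y)$ be the tile of $[g(x,y)]$. By (M2) and (M3), $\tau$ respects $H$ and $V$, and $\mathit{rec}$ is constant on each row. It is set at infinitely many pairs $(y,y)$. For each of these it is also set at $(0,y)$, which gives $\tau(0,y)=d_0$. ∎

### 5.3 Enforcing the constraints

Let $p$ be a new atom. We distinguish two ways in which a signature can fail to be tripartite.

**Lemma 8.** *Let $c\in A\cap E$, where $A\in\mathcal D$ and $E\in\mathcal C$. Put*

$$\alpha=\mathbf C_E\,p\wedge\mathsf X\,\mathbf C_E\neg p\wedge\mathsf X^2p\wedge\Box\,\mathbf C_E\psi_A\wedge\mathsf X^4\mathit{diag}_A.$$

*If the instance has a solution, then $\alpha$ is satisfiable in $\mathcal G$. If $\alpha$ is satisfiable in $\mathcal K^{pr}$, then the instance has a solution.*

*Proof.* Extend the valuation of Lemma 5 by making $p$ false exactly at time 1. The states $-4$ and $-3$ occur only at times 0 and 1 respectively. So $\alpha$ holds at time 0 of the diagonal run.

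Conversely, let $\alpha$ hold at $(r,n)$, and take $n_0=n+4$. The first three conjuncts force $c$ to change state in each of the two steps after time $n$. So $v_0\ne0$.

Let $u$ be mixed and $q\in Q$. Since $q_c\le2$, the state $\ell_c^{(u-q)_c}$ occurs on $r$ at some time $n'\ge n$. Every point of $[u-q]$ is $\sim_c$-related to $(r,n')$, and therefore satisfies $\psi_A$. Lemma 7 applies. ∎

In the remaining case, no operator can follow a single agent of a coalition in $\mathcal D$. Write $\mathbf N\varphi$ for $\bigwedge_{B\in\mathcal D}\mathbf D_B\varphi$.

**Lemma 9.** *Suppose the signature is not tripartite and no member of $\mathcal D$ contains a visible agent. Then both conclusions of Lemma 8 hold for*

$$\beta=\mathbf Np\wedge\mathsf X\neg p\wedge\bigwedge_{A\in\mathcal D}\big(\Box\,\mathbf N^3\psi_A\wedge\mathsf X\,\mathit{diag}_A\big).$$

*Proof.* Extend the valuation of Lemma 5 by making $p$ true exactly where some agent is in state $-1$. Then $\beta$ holds at time 3 of the diagonal run.

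Conversely, let $\beta$ hold at $(r,n)$, and take $n_0=n+1$. Let $L$ be the set of agents in $\bigcup\mathcal D$ whose state on $r$ is the same at times $n$ and $n+1$. By $\mathbf Np\wedge\mathsf X\neg p$, the set $L$ is independent. As the signature is not tripartite, some $A\in\mathcal D$ has the following property.

> (5) Whenever $A\setminus L$ is divided into two parts, one part includes a member of $\mathcal D$.

We work with this $A$. The same property holds for divisions of $A$ itself. In particular, each set $A\setminus\{j\}$ includes a member of $\mathcal D$. Since $A\not\subseteq L$, we have $v_0\ne0$.

Let $W_0=\{(r,n')\mid n'\ge n\}$. Let $W_{m+1}$ be the set of points that are $\sim_B$-related to a point of $W_m$ for some $B\in\mathcal D$. These sets increase, and $\psi_A$ holds throughout $W_3$. By the definition of cells:

> (6) If $[u]$ meets $W_m$, and $u'$ agrees with $u$ on a subset of $A$ that includes a member of $\mathcal D$, then $[u']\subseteq W_{m+1}$.

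Call the union of the cells $[v_t-\chi_S]$, for $S\subseteq A$, the *cube at $t$*.

**Claim 1.** *If the cube at $t$ lies in $W_m$, where $m\le2$, then $v_t$ is rigid, and each cell $[v_t-q]$ with $q\in Q$ is non-empty and lies in $W_{m+1}$.*

By Lemma 6(1), the cells of the cube are non-empty. The vector $v_t-e_j-\chi_S$ agrees with $v_t-\chi_S$ on $A\setminus\{j\}$. By (6), its cell lies in $W_{m+1}$. So $v_t$ is secure, and Lemma 6(2) proves the claim.

**Claim 2.** *For every $t$, the cube at $t$ lies in $W_1$.*

We use induction on $t$. The point $(r,n)$ lies in $[v_0-\chi_{A\setminus L}]$. The vector $v_0-\chi_S$ agrees with $v_0-\chi_{A\setminus L}$ on $(A\setminus L)\cap S$, and with $v_0$ on $(A\setminus L)\setminus S$. By (5) and (6), its cell lies in $W_1$.

Assume the claim for $t$. By Claim 1, the cells of the cube at $t$ are non-empty. Write $v_{t+1}=v_t+\chi_M$. The vector $v_{t+1}-\chi_S$ agrees with $v_{t+1}$ on $M\setminus S$, and with $v_t-\chi_{S\setminus M}$ on the rest of $A$. One of these two parts includes a member of $\mathcal D$. By (6), the cube at $t+1$ lies in $W_2$.

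By Claim 1, $v_{t+1}$ is rigid. So $M=A$ by (4). But then $v_{t+1}-\chi_S$ agrees with $v_t$ on $S$ and with $v_{t+1}$ on $A\setminus S$. Both $[v_t]$ and $[v_{t+1}]$ meet $W_0$. So the cube at $t+1$ in fact lies in $W_1$, which proves Claim 2.

Now let $u$ be mixed, agreeing with $v_y$ outside a coordinate $j$, and let $q\in Q$. By the two claims, $[v_y-q]$ is non-empty and lies in $W_2$. The vector $u-q$ agrees with $v_y-q$ on $A\setminus\{j\}$, so $[u-q]\subseteq W_3$. Thus $u$ is secure, and Lemma 7 applies. ∎

**Theorem 2.** *For every signature that is not tripartite, validity in $\mathcal K^{pr}$ and validity in $\mathcal K^{pr,uis}$ are $\Pi^1_1$-complete.*

*Proof.* The formulae $\alpha$ and $\beta$ are computable from the instance. The claim follows from Lemmas 1, 8 and 9. ∎

At initial points, no condition on the signature is needed.

**Theorem 3.** *If $\mathcal D\ne\emptyset$, validity at initial points is $\Pi^1_1$-complete in $\mathcal K^{pr}$ and in $\mathcal K^{pr,uis}$.*

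*Proof.* Take $A\in\mathcal D$ and consider

$$\mathbf D_Ap\wedge\mathsf X\neg p\wedge\mathbf D_A\Box\psi_A\wedge\mathsf X^4\mathit{diag}_A.$$

If the instance has a solution, this formula holds at time 0 of the diagonal run, under the valuation of Lemma 8.

Conversely, suppose it holds at $(r,0)$ in a system with perfect recall, and take $n_0=4$. The first two conjuncts give $v_0\ne0$. If $(r',n')$ lies in any cell, then $(r',0)\sim_A(r,0)$ by perfect recall, so $\psi_A$ holds at $(r',n')$. Hence all vectors are secure. Lemmas 7 and 1 finish the proof. ∎

## 6 Undecidability under no learning

Here we count successors, so no reports are needed. Since $\mathbf D_A$ may be the only epistemic operator, we reach the whole grid by starting a separate run for each row.

A mark now consists of a residue and a tile only. Define

$$\mathit{reg}=\bigwedge_{\emptyset\ne S\subseteq A}\widehat{\mathbf D}_A\mathit{step}_S,\qquad
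\mathit{rig}=\mathit{reg}\wedge\mathbf D_A\mathsf X\,\mathit{reg},\qquad
\rho=\mathit{rig}\wedge\mathbf D_A\mathsf X\,\mathit{rig},$$

$$\mathit{hor}=\bigvee_{(d,d')\in H}(\mathit{tile}_d\wedge\mathsf X\,\mathit{tile}_{d'}),$$

$$\mathit{ver}=\bigvee_{(d,d')\in V}\Big(\mathit{tile}_d\wedge\widehat{\mathbf D}_A(\mathit{step}_A\wedge\mathsf X\,\mathit{step}_{\{*\}}\wedge\mathsf X^2\mathit{tile}_{d'})\Big),$$

$$\mathit{row}=\Box(\rho\wedge\mathit{step}_A\wedge\mathit{hor}\wedge\mathit{ver}),$$

$$\nu=\mathit{step}_A\wedge\Box\Big(\mathit{step}_A\to\big(\widehat{\mathbf D}_A\mathit{row}\wedge\mathsf X\,\mathit{step}_{\{*\}}\wedge\mathsf X^2\mathit{step}_A\big)\Big)\wedge\Box\Diamond(\mathit{step}_A\wedge\mathit{tile}_{d_0}).$$

**Lemma 10.** *If the instance has a solution, then $\nu$ is satisfiable in $\mathcal G$.*

*Proof.* Let $\tau$ be a solution. Give a point with $A$-vector $u$ the residue $u\bmod3$. Give it the tile $\tau(x,y)$ if $u=(x+y)\mathbf 1+ye_*$ with $x,y\ge0$, and an arbitrary tile otherwise.

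Then $\rho$ holds at all times $n\ge2$. The formula $\mathit{row}$ holds at any point with $A$-vector $y\mathbf 1+ye_*$, $y\ge0$, after which all agents move at every step. Take the run that is diagonal up to time 4 and then alternates a step of all agents with a step of $*$ alone. It satisfies $\nu$ at time 4. ∎

**Lemma 11.** *If $\nu$ is satisfiable in $\mathcal K^{nl}$, then the instance has a solution.*

*Proof.* Let $\nu$ hold at $z_0$, and let $z_1,z_2,\dots$ be the following points of its run. Define cells as in Section 5.2, now taking $\ell_a^0,\ell_a^1,\dots$ to be the future of $a$ at $z_0$. Different vectors may have the same cell, which does no harm.

By no learning, the successor of a point of $[u]$ lies in some $[u+\chi_S]$. We apply Definition 4 with $\eta=1$ and with $F(u)$ the residue of $[u]$.

Suppose $\mathit{reg}$ holds at a point of $[u]$. For each $T\neq\emptyset$, some point of $[u]$ has a successor with residue $F(u)+\chi_T$, lying in a cell $[u+\chi_{S(T)}]$. As in Lemma 6, $T\mapsto S(T)$ is a bijection of the non-empty subsets of $A$. Hence $u$ is regular, and every $[u+\chi_S]$ with $S\neq\emptyset$ contains the successor of a point of $[u]$.

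It follows that $\mathit{rig}$ makes $u$ rigid, and that $\rho$ makes all $u+\chi_S$ rigid. By Lemma 4 we obtain:

> (7) Suppose $\rho$ holds at a point of $[u]$ and $u$ has direction $i$. Then $u+e_i$ and $u+\mathbf 1$ are rigid with direction $i$. A point of $[u]$ satisfying $\mathit{step}_A$ has its successor in $[u+\mathbf 1]$. A point of $[u]$ satisfying $\mathit{step}_{\{*\}}$ has its successor in $[u+e_i]$.

The formulae $\mathit{step}_A$ and $\mathit{step}_{\{*\}}$ exclude each other, so $\mathit{step}_A$ holds at $z_t$ exactly for even $t$. Since $\widehat{\mathbf D}_A\mathit{row}$ holds at $z_0$, the vector $0$ is rigid. Let $i$ be its direction, and put

$$g(x,y)=(x+y)\mathbf 1+ye_i.$$

We show by induction on $y$ that $z_{2y}\in[g(0,y)]$ and that $g(0,y)$ has direction $i$. Given this for $y$, choose a point of $[g(0,y)]$ satisfying $\mathit{row}$. By (7) and induction on $x$, its $x$-th successor lies in $[g(x,y)]$, and $g(x,y)$ has direction $i$.

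Applying (7) to $z_{2y}$ and $z_{2y+1}$ gives $z_{2y+1}\in[g(1,y)]$ and $z_{2y+2}\in[g(1,y)+e_i]$. The last vector is $g(0,y+1)$, and it has direction $i$. This completes the induction.

Let $\tau(x,y)$ be the tile of $[g(x,y)]$. By $\mathit{hor}$, the map $\tau$ respects $H$. By (7), the witness for $\mathit{ver}$ in $[g(x,y)]$ reaches $[g(x,y)+\mathbf 1+e_i]=[g(x,y+1)]$ in two steps. So $\tau$ respects $V$. The last conjunct of $\nu$ gives $\tau(0,y)=d_0$ for infinitely many $y$. ∎

**Theorem 4.** *If $\mathcal D\ne\emptyset$, validity is $\Pi^1_1$-complete in each of $\mathcal K^{nl}$, $\mathcal K^{nl,uis}$, $\mathcal K^{pr,nl}$ and $\mathcal K^{pr,nl,uis}$.*

*Proof.* Each of these classes contains $\mathcal G$ and is included in $\mathcal K^{nl}$. Apply Lemmas 1, 10 and 11. ∎

## 7 Decidability and complexity of particular logics

We use one published upper bound: for the language with $\mathsf X$, $\mathsf U$ and individual knowledge operators only, validity in $\mathcal K^{pr}$ is decidable (Halpern and Vardi [9, 10]; see [8, Table 1]). Together with Theorems 1 and 2, it gives the dichotomy.

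**Theorem 5.** *For a signature without common knowledge, the following are equivalent:*

1. *the signature is tripartite;*
2. *validity in $\mathcal K^{pr}$ is decidable;*
3. *the formulae valid in $\mathcal K^{pr}$ are recursively enumerable.*

*When these conditions fail, validity is $\Pi^1_1$-complete. The same holds for $\mathcal K^{pr,uis}$.*

**Corollary 1.** *The linear-time logic of $\mathbf K_a$ and $\mathbf D_{\{a,b\}}$ is $\Pi^1_1$-complete in all six classes defined by pr or nl or both, with or without uis.*

*Proof.* Use Example 1 and Theorems 2 and 4. ∎

In particular, the complete axiom systems of [8] for asynchronous perfect recall and no learning cannot be extended to recursive, sound and complete systems for distributed knowledge.

**Corollary 2.** *Let $|\Sigma|=n>f\ge1$. Let $\mathcal C=\emptyset$, and let $\mathcal D$ consist of all coalitions of more than $f$ agents. Validity in $\mathcal K^{pr}$ is in EXPTIME if $n\le3f$, and is $\Pi^1_1$-complete if $n>3f$.*

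*Proof.* The independent sets are those of size at most $f$, and $\Sigma\in\mathcal D$. Use Example 1 and Theorems 1 and 2. ∎

For $f=1$, the logic of all coalitions with at least two members is therefore decidable for three agents and not axiomatizable for four.

**Corollary 3.** *Given a signature without common knowledge as a list of coalitions, it is NP-complete to determine whether its validity problem in $\mathcal K^{pr}$ is decidable.*

*Proof.* The set $L$ and the divisions of the sets $A\setminus L$ form a certificate. For hardness, take a graph with at least one edge. Let $\Sigma$ be its vertex set, let $\mathcal C=\emptyset$, and let $\mathcal D$ consist of $\Sigma$ and the edges. This signature is tripartite exactly when the graph is 3-colourable. ∎

## 8 Concluding remarks

Under asynchronous perfect recall, adding distributed knowledge has one of two effects. It either leaves the Turing degree of the validity problem unchanged or makes the problem $\Pi^1_1$-complete, and Definition 3 tells which of Theorems 1 and 2 applies. Under no learning it always makes the problem $\Pi^1_1$-complete. Hence tableaux such as those of [1, 7] cannot be extended to decision procedures for individual and distributed knowledge in these classes, even if common knowledge is dropped.

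For tripartite signatures with common knowledge, Theorem 1 reduces the problem to the fragment without distributed knowledge, which we have not classified. We have also not treated synchronous systems. Two further questions seem natural:

- Does the same dichotomy hold for branching time, and for the strategic operators of ATL [3]?
- Where does the boundary lie when the relative speeds of the agents are bounded? Both the replay of Section 3 and the grid system let an agent wait for arbitrarily long.
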